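# $M^2$-SCALING OF DIFFRACTION TO ALL ORDERS IN MULTIPLE SCATTERING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy independence of the diffractive mass spectrum, which the renormalization model postulates, is derived in a unitary parton cascade model with all rescatterings summed. The limiting single and double diffractive spectra, integrated over impact parameter, are obtained exactly. At zero Pomeron slope they take the renormalized form $1/(M^2)^{1+\epsilon}$, with calculable coefficients. A nonzero slope lowers the exponent, and above a threshold the exponent differs from that of the screened triple-Pomeron graph.

A Pomeron with trajectory $\alpha(t)=1+\epsilon+\alpha't$ gives a single diffractive spectrum $d\sigma/dM^2\propto s^{2\epsilon}/(M^2)^{1+\epsilon}$. The Tevatron data do not show this growth with $s$. Goulianos [1] identifies its absence, called *$M^2$-scaling*, as the central regularity of the CDF results and links it to the breakdown of factorization. In the renormalization model [2] the scaling is imposed by dividing the gap probability by its integral.

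The closest derivation is that of Gotsman, Levin and Maor [3]. They multiplied one triple-Pomeron graph by an eikonal survival factor and found $s^{2\epsilon}$ replaced by $\ln s$. The surviving cross section comes from the rim of the black disk, where the opacity is of order one and higher graphs are not small. Such graphs have been summed numerically [4,5], and analytically at fixed impact parameter or without transverse motion [6–9]. We know of no all-order analytic solution for the integrated spectrum of two colliding cascades. In this paper we give one, and use it to determine when the renormalized form holds. Section 1 states the results and Section 2 proves them.

## 1 Scaling Results

Let $Y=\ln(s/s_0)$ and $m=\ln(M^2/s_0)$. Each hadron starts as $N\ge2$ partons at the origin of its transverse plane. As rapidity increases, each parton independently diffuses with generator $\alpha'\nabla^2$ and splits in two at rate $\epsilon>0$. The mean density reproduces the Pomeron propagator $e^{(\epsilon+\alpha't)y}$.

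Fix $f\in[0,1)$, and evolve the projectile to rapidity $y=(1-f)Y$ and the target to $y'=fY$. For parton positions $X_i$ and $-X'_j$, the $S$-matrix is

$$S(b)=e^{-\chi(b)},\qquad \chi(b)=\sum_{i,j}\tau(b-X_i-X'_j).\tag{1}$$

Every configuration has $0\le S\le1$, as $s$-channel unitarity requires. For $f=0$, Eq. (1) sums the eikonalized fan graphs [6,7]. For $f>0$ it also sums the large Pomeron loops [10].

We use the Good–Walker description of diffraction [11], with the mass cut imposed through rapidity as in Refs. [5,7]. Let $E_{m,m'}$ be the average at fixed history of the first $m$ rapidity units of the projectile and the first $m'$ of the target, and let $E_m=E_{m,0}$. The cross section for dissociation below the corresponding masses is

$$\sigma(m,m')=\int d^2b\;\mathrm{Var}\,\big[E_{m,m'}S(b)\big].\tag{2}$$

The processes considered are:

| | Process | Observable |
|---|---|---|
| **SD** | $pp\to X+\text{gap}+p$ | $d\sigma_{SD}/dm=\partial_m\sigma(m,0)$ |
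| **SD, $t=0$** | the same, masses below $M$ | $d\sigma_{SD}/dt=\frac1{4\pi}\mathrm{Var}\,[E_m\int d^2b\,(1-S)]$ |
| **DD** ($f>0$) | $pp\to X+\text{gap}+X'$ | $d^2\sigma_{DD}/dm\,dm'=\partial_m\partial_{m'}\sigma$ |

Two profiles $\tau$ are treated. The *Gaussian* profile is $\tau_0e^{-b^2/r^2}$, with $\alpha'=0$. An *exponential* profile is any positive continuous radial function with $\tau\sim\tau_0|b|^{-\nu}e^{-\mu|b|}$ at large $|b|$ and $\alpha'\mu^2<\epsilon$. We put $\omega=\alpha'\mu^2$, which is zero in the Gaussian case, and $\psi=\epsilon+\omega$. The disk has radius $R$, the coordinate across its rim is $x$, and the rim has effective area $L$:

| Profile | $R$ | $x$ | $L$ |
|---|---|---|---|
| Gaussian | $r\sqrt{\epsilon Y}$ | $(b^2-R^2)/r^2$ | $\pi r^2$ |
| Exponential | $(\psi Y-\nu\ln Y)/\mu$ | $\mu(\lvert b\rvert-R)$ | $2\pi R/\mu$ |

For a direction $\hat b$, give parton $i$ the weight $a_i(y)=\exp(\mu\hat b\cdot X_i-\psi y)$, which is $e^{-\epsilon y}$ when $\alpha'=0$. The sum $W_y=\sum_ia_i(y)$ has a positive limit $W$ (see Sec. 2). For the target, $W'$ is an independent copy of $W$ if $f>0$, and $W'=N$ if $f=0$. Define

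$$\Phi_k(m)=E\,\big|E_mW^{ik}\big|^2,$$

and let $\Phi^T_k$ equal $\Phi_k$ for $f>0$ and $1$ for $f=0$.

### 1.1 The Scaling Limit

**Result A.** *As $s\to\infty$, uniformly in $m\le y$ and $m'\le y'$,*

$$\frac{\sigma(m,m')}{L}=\int_0^\infty\frac{dk}{k\sinh\pi k}\Big[\Phi_k(m)\Phi^T_k(m')-\Phi_k(0)\Phi^T_k(0)\Big]+o(1),\tag{3}$$

$$\frac1{L^2}\frac{d\sigma_{SD}}{dt}\Big|_{t=0}=\frac1{4\pi}\mathrm{Var}\,\big[E_m\langle\ln W\rangle\big]+o(1),\tag{4}$$

*where $\langle\cdot\rangle$ averages over the direction $\hat b$.*

The energy enters only through $L$, which is constant for the Gaussian profile and grows as $\ln s$ for an exponential one. The limits do not depend on the coupling $\tau_0$, on the short-distance form of an exponential profile, or on the choice of $f\in(0,1)$.

### 1.2 The Mass Exponent

**Result B.** *The spectra given by the limits (3) and (4) behave as follows for large $m$ and $m'$.*

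*(i) If $\omega<\epsilon/3$, then*

$$\frac{d\sigma_{SD}}{dm}\sim LHA\,e^{-(\epsilon-2\omega)m},\qquad \frac{d^2\sigma_{DD}}{dm\,dm'}\sim\frac{LA^2}{8}\,e^{-(\epsilon-2\omega)(m+m')}.\tag{5}$$

*Here $H=E[W'W''/(W'+W'')^2]$, with $W''$ an independent copy of $W'$, so $H=1/4$ for $f=0$. For $\alpha'>0$ the constant $A\in(0,\infty)$ is given by Eq. (17). For $\alpha'=0$,*

$$A=\frac{\epsilon}{N-1},\qquad H=\frac{N}{4N+2}\ \ (f>0),\qquad \frac{d^2\sigma_{SD}}{dt\,dm}\Big|_{t=0}\sim\frac{L^2A}{4\pi}e^{-\epsilon m}.$$

*(ii) If $\epsilon/3\le\omega<\epsilon$, then for some constants $c,C>0$,*

$$c\,m^{-9/2}e^{-\epsilon_*m}\le\frac1L\frac{d\sigma_{SD}}{dm}\le Ce^{-\epsilon_*m},\qquad \epsilon_*=\frac{(\epsilon-\omega)^2}{4\omega}.\tag{6}$$

Thus $d\sigma_{SD}/dM^2\propto(M^2)^{-1-\epsilon_{\rm eff}}$, up to logarithms in case (ii). The renormalized value $\epsilon_{\rm eff}=\epsilon$ holds if and only if $\alpha'=0$. As an illustration, $\epsilon=0.104$, $\alpha'=0.25\ \mathrm{GeV}^{-2}$ and $\mu=2m_\pi$ fall in case (i) and give $\epsilon_{\rm eff}\approx0.065$.

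The same two exponents and the same threshold were found by Chataignier and Pain [12] for a different quantity, the mean overlap of branching Brownian motion at inverse temperature $\beta=\sqrt{2\omega/\epsilon}$. We borrow their choice of tilted measure in Sec. 2.2, but do not use their theorem. A link between rapidity gaps and overlaps was first noted, for QCD dipoles, by Mueller and Munier [8].

### 1.3 Breakdown of Factorization

For the Gaussian profile the SD spectrum can be controlled at finite energy. Let $\chi_0=\tau_0N^2e^{\epsilon Y}$ be the mean central opacity. Replacing $S$ by $1-\chi$ in Eq. (2), and using $\mathrm{Var}\,W_m=N(1-e^{-\epsilon m})$, gives the triple-Regge formulas, as in Ref. [5]:

$$\frac{d\sigma^{\rm Regge}_{SD}}{dm}=\frac{L\chi_0^2}{2}\frac{\epsilon}{N}e^{-\epsilon m},\qquad \frac{d^2\sigma^{\rm Regge}_{DD}}{dm\,dm'}=\frac{L\chi_0^2}{2}\frac{\epsilon^2}{N^2}e^{-\epsilon(m+m')}.$$

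**Result C.** *For the Gaussian profile, at every energy and every $m<y$,*

$$\frac{d\sigma_{SD}}{dm}\le\min\left\{\frac{d\sigma^{\rm Regge}_{SD}}{dm},\ \frac{\epsilon LN}{4(N-1)^2}e^{-\epsilon m}\right\}.\tag{7}$$

*Moreover, the SD formula in Eq. (5) holds as $m\to\infty$ uniformly over all energies with $y>m$.*

Equation (7) is an inequality version of the rule that the flux is renormalized only once it becomes too large [2]. For $f=0$ the second statement extends the scaling to fixed $\xi=M^2/s$.

Dividing Eq. (5) by the Regge formulas gives, for $f>0$, the suppression factors

$$D_{SD}=\frac{N^2}{(2N+1)(N-1)\,\chi_0^2},\qquad D_{DD}=\frac{N^2}{4(N-1)^2\,\chi_0^2}.\tag{8}$$

These have the three properties assumed in gap renormalization: (i) they are independent of the masses, (ii) they fall as $s^{-2\epsilon}$, and (iii) they are close to each other. For $N=3$, $D_{DD}/D_{SD}=7/8$.

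## 2 Derivations

Below, $c$, $C$ and $\kappa$ denote positive constants that may change from line to line. We use two known facts about branching Brownian motion.

**Martingale convergence** [13]. The sums $W_y(\lambda)=\sum_i\exp[\lambda\cdot X_i-(\epsilon+\alpha'\lambda\cdot\lambda)y]$ are martingales. If $\lambda$ is real and $\alpha'\lambda^2<\epsilon$, the limit is almost surely positive, and the convergence in mean is uniform on a complex neighborhood of $\lambda$. In particular $W=\sum_ia_i(m)w_i$, where the $w_i$ are independent copies of the one-parton limit $w$, they are independent of the history up to $m$, and $Ew=1$.

**Tagged-parton formula** [14]. For $p>0$ and any nonnegative function $F$ of a cascade with one tagged parton,

$$E\sum_ia_i(m)^pF_i=Ne^{\theta(p)m}\,Q_p[F],\qquad\theta(p)=\epsilon+\omega p^2-p\psi.\tag{9}$$

Under the law $Q_p$, the logarithm of the tagged weight $a(y)$ is a Brownian motion with variance $2\omega y$ and drift $2\omega p-\psi$. The tagged parton emits ordinary cascades at Poisson times $T_1<T_2<\dots$ of rate $2\epsilon$. The other $N-1$ initial partons evolve as usual.

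### 2.1 The Rim of the Disk

We first show that, for some $K>0$ and all large $Y$:

- (a) $\chi\to Ke^{-x}WW'$ in mean, at fixed $x$ and $\hat b$;
- (b) $E\chi\le Ce^{-\kappa x}$ for $x\ge0$;
- (c) $ES\le Ce^{\kappa x}$ for $x\le0$.

The arguments also apply to $N=1$.

For the Gaussian profile, $\chi=\tau_0e^{-x}W_yW'_{y'}$ exactly, which gives (a) and (b). Here $W$ has a Gamma law of shape $N$. Then (c) follows from $S\le\chi^{-1/2}$ and Jensen's inequality, $EW_y^{-1/2}\le EW^{-1/2}<\infty$. It remains to treat an exponential profile.

#### 2.1.1 Rim and Exterior

Put $h(Z)=\tau(b-Z)\,e^{\mu(|b|-\hat b\cdot Z)}$. Then

$$\chi=e^{-x}\sum_{i,j}a_ia'_j\;Y^\nu h(X_i+X'_j).\tag{10}$$

For any function $F$ one has $E\sum a_ia'_jF(X_i+X'_j)=N^2EF(Z)$. Here $Z=2\alpha'\mu Y\hat b+\sqrt Y\zeta$, and $\zeta$ is a centered Gaussian vector with variance $2\alpha'$ per component.

Since $|b-Z|\ge|b|-\hat b\cdot Z$, we have $h(Z)\le C(1+|b-Z|)^{-\nu}$. Let $x$ be bounded below. Because $\omega<\epsilon$, the mean of $b-Z$ has length between $c|b|$ and $|b|$, while its spread is $O(|b|^{1/2})$. Gaussian tails therefore give

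$$\big(Eh(Z)^2\big)^{1/2}\le C|b|^{-\nu}.\tag{11}$$

Hence $E\chi\le Ce^{-x}(|b|/Y)^{-\nu}$, which implies (b).

Now fix $x$ and $\zeta$, and let $\ell=(\epsilon-\omega)/\mu$. The component of $b-Z$ along $\hat b$ is $\ell Y+o(Y)$, so

$$Y^\nu h(Z)\to g(\zeta_\perp)=\tau_0\ell^{-\nu}e^{-\mu\zeta_\perp^2/2\ell}.$$

By Eq. (11) this convergence also holds in mean. We may therefore replace $Y^\nu h$ in Eq. (10) by $g\big((X_i+X'_j)_\perp/\sqrt Y\big)$, with an error that vanishes in mean. Writing $g(z)=\int dq\,\hat g(q)e^{iqz}$ turns the double sum into

$$\int dq\,\hat g(q)\,e^{-\alpha'q^2}\,W_y(\lambda)W'_{y'}(\lambda),\qquad\lambda=\mu\hat b+iq\,\hat b_\perp/\sqrt Y.$$

The modulus of the integrand has mean at most $N^2|\hat g(q)|$. Uniform martingale convergence and dominated convergence give (a), with $K=Eg(\zeta_\perp)$.

#### 2.1.2 Interior

The interior is black because many independent subcollisions each reach it with a fixed probability.

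By (a), there are $Y_0$ and $K_1>0$ such that, for $N=1$ and $Y\ge Y_0$, the opacity at $x=0$ exceeds $K_1$ with probability at least $1/2$. Enlarge $Y_0$ so that $R>0$ and $0<dR/dY\le2\psi/\mu$ for $Y\ge Y_0$. Given $x\le0$, define $u$ by $R(Y-u)=\max\{|b|,R(Y_0)\}$. Then $u\ge|x|/2\psi-C$.

Stop the projectile at rapidity $(1-f)u$ and the target at $fu$. Let $f_*$ be the smallest nonzero number among $f$ and $1-f$, and let $\eta=\epsilon f_*/16\mu$. Two estimates apply at a rapidity $v\in[f_*u,u]$:

- The progeny of one parton is geometric with mean $e^{\epsilon v}$. It is smaller than $e^{\epsilon v/2}$ with probability at most $e^{-\epsilon v/2}$.
- Given the splitting times, each parton lies farther than $\eta u$ from the origin with probability at most $e^{-\eta^2u/4\alpha'}$, or zero if $\alpha'=0$. By Markov's inequality, more than half do so with at most twice that probability.

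So, except with probability $Ce^{-\kappa u}$, each evolving cascade has $n_*=\lfloor e^{\epsilon f_*u/2}/2\rfloor$ partons within $\eta u$ of the origin. Pair them off. If $f=0$, pair each projectile parton with the same static target parton.

The pairs start independent collisions of total rapidity $Y-u$. The form of $\tau$ implies $\tau(b+z)\ge c\,e^{-2\mu|z|}\tau(b)$ for all $b$ and $z$. We apply this with $|z|\le2\eta u+R(Y_0)$. Each pair then contributes at least $c\,e^{-4\mu\eta u}$ to $\chi$, independently, with probability at least $1/2$. Thus

$$ES\le Ce^{-\kappa u}+\exp\big(-c\,n_*e^{-4\mu\eta u}\big).$$

Since $n_*e^{-4\mu\eta u}$ grows as $e^{\epsilon f_*u/4}$, this proves (c).

Taking $N=1$ and $f=0$ in (a) and (c) gives $E\exp(-Ke^{-x}w)\le Ce^{\kappa x}$ for $x\le0$. Consequently

$$Ew^{-\kappa_0}<\infty\quad\text{for some }\kappa_0>0.\tag{12}$$

#### 2.1.3 Integration over the Rim

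Let $\Xi=\ln(KWW')$ and $S_\infty=\exp(-e^{\Xi-x})$. By (a)–(c), the norm $\|S-S_\infty\|_2$ tends to zero at each $x$ and is at most $Ce^{-\kappa|x|}$. If $\phi$ is the azimuth of $b$, then $d^2b=LJ\,dx\,d\phi/2\pi$, with $J\to1$ and $J\le1+|x|$.

Conditional averaging does not increase this norm. The variances of two variables with values in $[0,1]$ differ by at most twice the norm of their difference. Hence, uniformly in $m$ and $m'$,

$$\sigma(m,m')/L=\int dx\,\mathrm{Var}\,[E_{m,m'}S_\infty]+o(1).$$

The Fourier transform of $\partial_xS_\infty$ is $\Gamma(1-ik)e^{ik\Xi}$, and $|\Gamma(1-ik)|^2=\pi k/\sinh\pi k$. By Plancherel's theorem the integral equals

$$\int_0^\infty\frac{dk}{k\sinh\pi k}\Big[E\big|E_{m,m'}e^{ik\Xi}\big|^2-\big|Ee^{ik\Xi}\big|^2\Big].$$

Independence of $W$ and $W'$ gives Eq. (3).

For Eq. (4), note that $\int dx\,[1-S_\infty-\mathbf 1_{x<0}]=\Xi+\gamma_E$, where $\gamma_E$ is Euler's constant. The same bounds and Minkowski's inequality show that

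$$\frac1L\left[\int d^2b\,(1-S)-\pi R^2\right]\to\langle\Xi\rangle+\gamma_E$$

in mean square. Under $E_m$ the target term $\langle\ln W'\rangle$ becomes a constant. This proves Result A.

### 2.2 The Diffractive Mass Spectrum

A dot denotes $d/dm$. Result B(i) will follow from

$$e^{(\epsilon-2\omega)m}\,\dot\Phi_k(m)\to Ak^2,\qquad0\le e^{(\epsilon-2\omega)m}\,\dot\Phi_k(m)\le Ck^2.\tag{13}$$

Indeed, $\Phi^T_k(0)=E\cos[k\ln(W'/W'')]$, and

$$\int_0^\infty\frac{k\cos kz}{\sinh\pi k}\,dk=\frac1{4\cosh^2(z/2)},\qquad\int_0^\infty\frac{k^3\,dk}{\sinh\pi k}=\frac18.$$

Differentiating Eq. (3) and applying dominated convergence then gives Eq. (5).

#### 2.2.1 Zero Slope

The parton number $n=n(m)$ has the law $\binom{n-1}{N-1}e^{-N\epsilon m}(1-e^{-\epsilon m})^{n-N}$. If $\tilde n$ is the number grown from $N-1$ partons, this gives

$$E\,\frac{F(n)}{n-1}=\frac{e^{-\epsilon m}}{N-1}\,EF(\tilde n+1)\tag{14}$$

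for any nonnegative $F$.

Given $n$, the variable $e^{\epsilon m}W$ has a Gamma law of shape $n$. Therefore $\Phi_k(m)=E\,c_k(n)$, where $c_k(n)=|\Gamma(n+ik)/\Gamma(n)|^2$. These numbers obey $c_k(n+1)=(1+k^2/n^2)c_k(n)$ and increase to 1. Splittings occur at rate $\epsilon n$, so

$$\dot\Phi_k=\epsilon k^2E[c_k(n)/n].$$

Since $\tilde n\to\infty$, Eq. (14) yields Eq. (13) with $A=\epsilon/(N-1)$.

For $f>0$ the ratio $W'/(W'+W'')$ has the Beta$(N,N)$ law, which gives $H=N/(4N+2)$. Finally, the martingale $E_m\ln W$ jumps by $1/n$ at a splitting. Its variance thus grows at the rate $\epsilon E[1/n]\sim Ae^{-\epsilon m}$, which gives the forward spectrum.

#### 2.2.2 Nonzero Slope

The bounded martingale $E_mW^{ik}$ is a smooth function of the variables $\ln a_i$. Each of these diffuses with variance $2\omega$ per unit rapidity. A splitting of parton $i$ adds $a_iw$ to $W$, where $w$ is a new independent copy. With $P_i=a_iw_i/W$, the Itô isometry gives the exact rate

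$$\dot\Phi_k=E\sum_i\Big\{\epsilon\,\big|E_m[(W+a_iw)^{ik}-W^{ik}]\big|^2+2\omega k^2\big|E_m[P_iW^{ik}]\big|^2\Big\}.\tag{15}$$

Let $B_i=W-a_iw_i$ and $v_i=a_i/(a_i+B_i)\le1$. We bound both terms after averaging over $w$ and $w_i$ at fixed $B_i$.

- By concavity, the average of $P_i$ is at most $v_i$.
- The difference in the first term has modulus at most $k\ln(1+a_iw/W)$. If $B_i\ge a_i$, the logarithm averages to at most $a_i/B_i\le2v_i$. Otherwise $v_i>1/2$, and it averages to at most $E\ln(1+w/w_i)$, which is finite by Eq. (12).

Jensen's inequality and Eq. (9) now give, for $1\le p\le2$,

$$\dot\Phi_k\le Ck^2E\sum_iv_i^p=Ck^2Ne^{\theta(p)m}\,Q_p\big[(a(m)+B(m))^{-p}\big].\tag{16}$$

Here $B(m)=\sum_{T_l\le m}a(T_l)w_l+\sum_{j=1}^{N-1}\tilde w_j$, and all the $w$'s are independent copies.

We claim that *if $\theta(p)>-\epsilon$, then $Q_p[(a(m)+B(m))^{-\bar p}]$ is bounded in $m$ for some $\bar p>p$.*

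To see this, write $Q_p[a(y)^{-\bar p}]=e^{\Lambda y}$, with $\Lambda=\omega\bar p^2-(2\omega p-\psi)\bar p$. At $\bar p=p$ one has $\Lambda=\epsilon-\theta(p)<2\epsilon$, so $\Lambda<2\epsilon$ also for some $\bar p>p$. Choose an integer $j\ge\bar p/\kappa_0$.

On the event $T_j>m$, drop $B$. The contribution is at most $e^{\Lambda m}\Pr(T_j>m)$, which is bounded because the emission rate is $2\epsilon$. On the event $T_j\le m$, use $B\ge(w_1\cdots w_j)^{1/j}\min_{l\le j}a(T_l)$. The contribution is at most

$$\big(Ew^{-\bar p/j}\big)^j\sum_{l=1}^j\Big(\frac{2\epsilon}{2\epsilon-\Lambda}\Big)^l<\infty.$$

This proves the claim.

#### 2.2.3 Below the Threshold

Let $0<\omega<\epsilon/3$ and take $p=2$. Then $\theta(2)=2\omega-\epsilon>-\epsilon$, so Eq. (16) gives the bound in Eq. (13).

Under $Q_2$ the drift of $\ln a$ is $3\omega-\epsilon<0$. Hence $a(m)\to0$, and $B(m)$ increases to a limit $B_\infty\in(0,\infty)$, almost surely. Applying Eq. (9) to Eq. (15) gives

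$$e^{(\epsilon-2\omega)m}\dot\Phi_k=N\,Q_2\big[\epsilon|E_mG_1|^2+2\omega k^2|E_mG_2|^2\big].$$

Here $G_1$ and $G_2$ are the averages, over two further copies $w$ and $\bar w$, of

$$\frac{(B+aw+a\bar w)^{ik}-(B+aw)^{ik}}{a}\qquad\text{and}\qquad w\,(B+aw)^{ik-1}.$$

Almost surely, $G_1\to ikB_\infty^{ik-1}$ and $G_2\to B_\infty^{ik-1}$. The bounds above give $|G_1|\le Ck/(a+B)$ and $|G_2|\le1/(a+B)$. By the claim, with $\bar p>2$, the convergence also holds in mean square.

The variable $B_\infty$ is determined by the full history of the tagged cascade. By martingale convergence, $E_mG_1$ and $E_mG_2$ therefore have the same mean-square limits as $G_1$ and $G_2$. This proves Eq. (13), with

$$A=N(\epsilon+2\omega)\,Q_2\big[B_\infty^{-2}\big].\tag{17}$$

#### 2.2.4 Above the Threshold

Let $\epsilon/3\le\omega<\epsilon$ and take $p=\psi/2\omega\in(1,2]$. Then $\theta(p)=-\epsilon_*\ge-\epsilon/3$. Equation (16) and the claim give the upper bound in Eq. (6).

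For the lower bound, keep only the second term of Eq. (15). Put $\hat a_i=a_i/W_m$ and $U=W/W_m=\sum_i\hat a_iw_i$. Convexity gives $E_mU^{-\kappa_0}\le Ew^{-\kappa_0}$. Together with $E_mU=1$, this implies $E_m|\ln U|\le C$. Jensen's inequality also gives $E_mP_i\ge\hat a_iE[w/(w+1)]$. Since $P_i\le1$,

$$\big|E_m[P_iW^{ik}]\big|=\big|E_m[P_iU^{ik}]\big|\ge c\,\hat a_i-Ck.\tag{18}$$

Under $Q_p$ the process $\ln a$ has no drift. By the reflection principle, it stays below 1 up to rapidity $m$ and ends in $[0,1]$ with probability at least $c\,m^{-3/2}$. Given such a path, $W_m$ has mean at most $Cm$. The tagged parton then has $\hat a\ge c/m$ with probability at least $1/2$.

By Eq. (9), the mean number of partons with $\hat a_i\ge c/m$ is thus at least $c\,m^{-3/2}e^{-\epsilon_*m}$. Equation (18) now gives

$$\dot\Phi_k\ge c\,k^2m^{-7/2}e^{-\epsilon_*m}$$

for $k$ below a small multiple of $1/m$. Integrating over this range in Eq. (3), where $\Phi_k^T(0)\to1$, gives the lower bound in Eq. (6). This completes Result B.

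### 2.3 Finite Energy

Take the Gaussian profile. Let $n=n(m)$ and $\gamma=e^{\epsilon(y-m)}$, and write the final parton number as $n(y)=n\gamma U$. A splitting at $m$ adds $\gamma U_1$ final partons, where $U_1$ is independent of $U$. Given $n$, both variables have mean 1, with $\mathrm{Var}\,U\le1/n$ and $\mathrm{Var}\,U_1\le1$.

Change variables from $b$ to $z=\tau(b)\,n\gamma e^{\epsilon y'}$, so that $d^2b=L\,dz/z$ and $z\le z_0=\tau_0n\gamma e^{\epsilon y'}$. At a splitting, $E_mS$ drops by

$$\Delta=E_m\Big[e^{-zUW'_{y'}}\big(1-e^{-zU_1W'_{y'}/n}\big)\Big].$$

Consequently

$$\frac{d\sigma_{SD}}{dm}=\epsilon L\,E\frac{I(n)}{n},\qquad I(n)=\int_0^{z_0}\frac{dz}{z}\,(n\Delta)^2.\tag{19}$$

The bound $n\Delta\le Nz$ reproduces the Regge term in Eq. (7). The sharper bound $n\Delta\le E_m[zW'_{y'}e^{-zUW'_{y'}}]$ gives, with bars marking independent copies,

$$I(n)\le E_m\frac{W'_{y'}\bar W'_{y'}}{(UW'_{y'}+\bar U\bar W'_{y'})^2}\le\frac14\big(E_mU^{-1}\big)^2\le\frac14\Big(\frac{n}{n-1}\Big)^2.\tag{20}$$

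The last step is Eq. (14) for a cascade that starts from $n$ partons. A second use of Eq. (14) yields

$$\frac{d\sigma_{SD}}{dm}=\frac{\epsilon Le^{-\epsilon m}}{N-1}\,E\Big[\frac{\tilde n}{\tilde n+1}\,I(\tilde n+1)\Big].\tag{21}$$

The bracket is at most $(\tilde n+1)/4\tilde n\le N/[4(N-1)]$. This proves Eq. (7).

Now let $n\to\infty$ and $Y\to\infty$, with $\gamma\ge1$ arbitrary. Then $z_0\to\infty$, $U\to1$ in probability, and $n\Delta\to E[zW'e^{-zW'}]$. Fatou's lemma gives $\liminf I\ge H$.

The first ratio in Eq. (20) is bounded by $1/(4U\bar U)$. This is uniformly integrable, because $U\to1$ in probability and $E_mU^{-1}\to1$. Hence $\limsup I\le H$. Bounded convergence in Eq. (21) completes Result C.

### 2.4 Is One Screened Graph Enough?

The approximation of Ref. [3], applied to Eq. (1), replaces the integrand of Eq. (2) by $e^{-2E\chi}\,\mathrm{Var}\,[E_m\chi]$. Integrated over the rim, it gives

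$$\frac{d\sigma_{SD}}{dm}=\frac{L(\epsilon+2\omega)}{4N}\,e^{-(\epsilon-2\omega)m}.$$

Result B shows how far this can be trusted.

- For $\omega<\epsilon/3$ the power is correct, but the coefficient receives corrections of order one. At $\alpha'=0$, $N=3$ and $f>0$, the full result is larger by a factor $9/7$.
- For $\omega>\epsilon/3$ the exponent is too small by $(\epsilon-3\omega)^2/4\omega$.
- For $\omega\ge\epsilon/2$ the approximate spectrum is not integrable in $m$, whereas the full cross section never exceeds a constant times $L$.

## 3 Conclusions

In the cascade model of Eq. (1), $M^2$-scaling follows from multiple scattering with no renormalization prescription. Dissociation is confined to the rim of the disk, and the energy enters only through the area of that rim. At zero slope with a Gaussian profile, this gives the renormalized SD and DD spectra, their common $s^{-2\epsilon}$ suppression, and an energy-independent bound on the SD spectrum. With transverse diffusion the mass exponent becomes $\epsilon-2\alpha'\mu^2$, and it changes form at $\alpha'\mu^2=\epsilon/3$.

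These are results about the model, not about QCD, and no fit to data has been made. Parton merging inside each cascade is omitted. Except in Result C, the limit $s\to\infty$ is taken before that of large mass. The cases $\alpha'\mu^2\ge\epsilon$ and a Gaussian profile with $\alpha'>0$ are not covered, nor are hard and multigap diffraction.
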